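\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of GWP and scattering for NLS]
{A short proof of global well-posedness and scattering for the defocusing
nonlinear Schr\"odinger equation below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Nonlinear Schr\"odinger equation, scattering, low regularity, mollified energy}

\begin{abstract}
We give a short proof of the theorem of Ma, Miao, Song and Zheng
[arXiv:2609.29840] on global well-posedness and scattering below the energy
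space for the defocusing intercritical nonlinear Schr\"odinger equation in
dimensions $d\ge3$. The $I$-operator is replaced by an ordinary mollifier,
used at the largest frequency at which the mollified energy exceeds twice its
initial bound. The range of regularities obtained contains theirs.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and $\frac4d<p<\frac4{d-2}$. This paper concerns the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\begin{cases}
iu_t+\Delta u=|u|^pu,\\
u(0)=u_0\in H^s(\R^d).
\end{cases}
\end{equation}
The symmetry $u\mapsto\lambda^{-2/p}u(\lambda^{-2}t,\lambda^{-1}x)$ singles out
the critical index $s_c:=\frac d2-\frac2p$, and the assumption on $p$ says that
$0<s_c<1$. Solutions with data in $H^1$ conserve the mass $\|u(t)\|_{L^2}^2$ and
the energy
\[
E(u):=\int_{\R^d}\Bigl(\frac12|\nabla u|^2+\frac1{p+2}|u|^{p+2}\Bigr)\,dx .
\]

\subsection{Prior work}

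Cazenave and Weissler \cite{CW} constructed local solutions for $s\ge s_c$.
When $s=1$ the conservation laws make these solutions global, and Ginibre and
Velo \cite{GV85} showed that they scatter. When $s<1$ the energy may be
infinite, and a substitute for it is needed.

The best understood case is $d=3$, $p=2$. Bourgain \cite{B} obtained global
solutions for $s>\frac{11}{13}$ by Fourier truncation. Colliander, Keel,
Staffilani, Takaoka and Tao developed the $I$-method \cite{CKSTT02} and, together
with their interaction Morawetz inequality, used it to prove scattering for
$s>\frac45$ \cite{CKSTT04}. The threshold was lowered by Dodson \cite{D13} and
Su \cite{Su}. The whole range $s>\frac12$ was reached by Dodson \cite{D19} for
radial data and by Su and Zhao \cite{SZ} in general. Wang \cite{W} has since
treated all $s>s_c$ for the odd powers of degree at least five on $\R^2$. These
arguments rely on the nonlinearity being a polynomial.

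For general $p$, global existence for $s$ close to $1$ was proved in
\cite{CKSTT03}, and scattering by Vi\c{s}an and Zhang \cite{VZ}. The best
threshold known to us is due to Ma, Miao, Song and Zheng \cite{MMSZ}, who use an
$I$-operator built as an infinite average of heat operators \cite{MMSZ2}. Put
$\nu:=\min\{1,p\}$. Their theorem gives global well-posedness, a uniform $H^s$
bound and scattering for $s_*<s<1$, where $s_*:=\max\{\rho_1,\rho_2\}$ and
$\rho_1,\rho_2\in(s_c,1)$ are determined by
\begin{equation}\label{rho}
\begin{aligned}
\nu(1-s_c)\rho_1(\rho_1-s_c)&=s_c(1-\rho_1)\bigl(d-3-(d-6)\rho_1\bigr),\\
\nu(\rho_2-s_c)&=(d-2)(1-\rho_2).
\end{aligned}
\end{equation}

\subsection{Main result}

Our purpose is to give a simpler proof of that theorem. Set
\begin{equation}\label{threshold}
\kappa:=\max\Bigl\{d-2,\ \frac{3s_c}{1-s_c}\Bigr\},\qquad
s_0:=\frac{\kappa+\nu s_c}{\kappa+\nu}.
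\end{equation}
Since $\kappa\ge1\ge\nu$, we have $\max\{s_c,\frac12\}<s_0<1$. The condition
$s>s_0$ is equivalent to
\begin{equation}\label{eps}
\eps:=\nu(s-s_c)-\kappa(1-s)>0 .
\end{equation}
Solutions are understood in the Strichartz sense of Definition~\ref{def}.

\begin{theorem}\label{main}
Let $d\ge3$, $\frac4d<p<\frac4{d-2}$ and $s_0<s<1$. For each $u_0\in H^s(\R^d)$,
\eqref{NLS} has a unique global solution $u$. It belongs to $C(\R;H^s)$, depends
continuously in $L^\infty(\R;H^s)$ on $u_0\in H^s$, and obeys
\[
\sup_{t\in\R}\|u(t)\|_{H^s}\le C\bigl(\|u_0\|_{H^s}\bigr).
\]
Furthermore, there are unique $u_\pm\in H^s(\R^d)$ with
$\|u(t)-e^{it\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.
\end{theorem}

Theorem~\ref{main} contains \cite[Theorem~1.1]{MMSZ}. Indeed,
$d-3-(d-6)\rho_1=3\rho_1+(d-3)(1-\rho_1)\ge3\rho_1$, so \eqref{rho} gives
\[
\nu(\rho_1-s_c)\ge\frac{3s_c}{1-s_c}(1-\rho_1).
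\]
Together with the equation for $\rho_2$, this yields
$\nu(s_*-s_c)\ge\kappa(1-s_*)$, that is,
\[
s_0\le s_*\qquad\text{for all }d\ge3\text{ and }\tfrac4d<p<\tfrac4{d-2}.
\]
The inequality is strict when $d\ge4$ and $\rho_1>\rho_2$, but the gain is
slight. For instance, $d=4$ and $p=\frac32$ give $s_0=\frac{20}{21}\approx0.9524$
and $s_*\approx0.9530$. For $d=3$, $p=2$ the result of \cite{SZ} is much stronger
than either theorem.

\subsection{Idea of the proof}

Let $S_M$ be a standard mollifier at length $1/M$. Data bounded in $H^s$ satisfy
$E(S_Mu_0)\le AM^{2-2s}$ for all $M\ge1$. Suppose for the moment that
$u_0\in H^1$, and call a dyadic frequency $M$ \emph{bad} if $E(S_Mu(t))$ exceeds
$2AM^{2-2s}$ at some time. By energy conservation only finitely many frequencies
are bad. We look at the largest one, $N$.

No higher frequency is bad, so the solution has $s$ derivatives, in the Besov
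sense, at all lengths below $1/N$ and at all times. The $I$-method obtains such
information from the tail of its multiplier. Here it comes from the choice of
$N$. Since a translate of a solution is a solution, $L^2$ stability turns it into
Strichartz bounds for $u(t,x-y)-u(t,x)$. One Taylor expansion then shows that
$E(S_Nu)$ changes by $O(N^{2-2s-\nu(s-s_c)})$ on an interval where a critical
spacetime norm of $u$ is at most one. By the interaction Morawetz inequality,
$O(N^{\kappa(1-s)})$ such intervals cover $\R$. In view of \eqref{eps}, a large
$N$ therefore cannot be bad. This bounds the critical norm in terms of
$\|u_0\|_{H^s}$ alone, and all the assertions of the theorem follow from $L^2$
stability.

Several parts of the proof in \cite{MMSZ} are thereby avoided. There is no
$I$-operator, and hence no multiplier estimates and no telescoping argument for
the average over scales. The commutator is estimated for a single kernel and is
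never differentiated. We need neither a rescaling nor a continuity argument in
time, and we use no fractional chain rule and no local theory in $H^s$. Apart
from standard Sobolev and interpolation inequalities, the only outside results
are those stated in Lemmas~\ref{strichartz} and~\ref{H1}.

The plan of counting intervals by the Morawetz inequality and adding up energy
increments is that of \cite{CKSTT04,VZ}. The cancellation \eqref{cet} is the one
used for each heat kernel in \cite{MMSZ,MMSZ2}. It goes back to Constantin, E and
Titi \cite{CET}; see \cite{GMS} for non-polynomial nonlinearities. We also follow
\cite{MMSZ} in pairing the endpoint Strichartz spaces in the energy identity, and
Lemma~\ref{interpolation} is a variant of the interpolation used there. Finite
differences are a classical tool in the $H^s$ theory \cite{CW}. The energy of a
frequency truncation, supplemented by a high-frequency term, is used in \cite{W},
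and the choice of a largest exceptional frequency resembles the dissipation
wavenumber of Cheskidov and Shvydkoy \cite{CS}. What we add is the observation
that this choice, combined with translation invariance, makes the $I$-operator
unnecessary.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the function spaces and contains the stability and
commutator estimates. Section~\ref{sec:proof} states the almost conservation law,
derives Theorem~\ref{main} from it, and ends with its proof.

\section{Preliminaries}\label{sec:prelim}

Throughout, $s_0<s<1$. Implicit constants may depend on $d,p,s$ and on the
mollifier fixed below; any further dependence is shown by a subscript. The
letters $M,M',N,N_0$ denote elements of $\{1,2,4,\dots\}$. We write
$\|\cdot\|_b$ for the norm of $L^b(\R^d)$, and
\[
\hat f(\xi):=\int_{\R^d}e^{-ix\cdot\xi}f(x)\,dx,\qquad
\tau_yf(x):=f(x-y),\qquad \delta_yf:=\tau_yf-f .
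\]

Let $F(z):=|z|^pz$, and let $F'(z)$ be its differential, a real-linear map of
$\C$. Since $F'$ is homogeneous of degree $p$ and smooth away from the origin,
$|F'(z)-F'(w)|\lesssim(|z|+|w|)^{p-\nu}|z-w|^\nu$. Hence
\begin{align}
|F(z)-F(w)|&\lesssim(|z|+|w|)^p|z-w|,\label{lip}\\
|F(z)-F(w)-F'(w)(z-w)|&\lesssim(|z|+|w|)^{p-\nu}|z-w|^{1+\nu}.\label{taylor}
\end{align}

Put $2^*:=\frac{2d}{d-2}$ and $2_*:=\frac{2d}{d+2}$, and define $q,r$ by
\[
q:=\frac{\kappa}{s_c}=\max\Bigl\{\frac{d-2}{s_c},\frac3{1-s_c}\Bigr\},
\qquad \frac2q+\frac dr=\frac2p=\frac d2-s_c .
\]
Note that $q\ge\frac3{1-s_c}>\frac8{3-2s_c}\ge2p$, and that $2<q,r<\infty$. For a
time interval $J$ we use three spaces of functions on $J\times\R^d$:
\[
X(J):=L^q_tL^r_x,\qquad Y(J):=L^2_tL^{2_*}_x,\qquad
Z(J):=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x .
\]
The norm of $Z(J)$ is the sum of the two norms. By H\"older's inequality it
dominates the norm of $L^a_tL^b_x$ whenever $(a,b)$ is \emph{admissible}, meaning
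that $2\le a\le\infty$ and $\frac2a+\frac db=\frac d2$. The pair given by
$\frac1a=\frac12-\frac pq$ and $\frac1b=\frac1{2_*}-\frac pr$ is admissible, so
\begin{equation}\label{holder}
\bigl\||f|^{p-\alpha}|g|^\alpha h\bigr\|_{Y(J)}
\le\|f\|_{X(J)}^{p-\alpha}\|g\|_{X(J)}^\alpha\|h\|_{Z(J)},\qquad 0\le\alpha\le p .
\end{equation}

We quote the following two results.

\begin{lemma}[Strichartz estimate, \cite{KT}]\label{strichartz}
Let $t_0\in J$, $f\in L^2$ and $G\in Y(J)$. Then
\[
u(t)=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-t')\Delta}G(t')\,dt'
\]
belongs to $C(J;L^2)$, and $\|u\|_{Z(J)}\lesssim\|f\|_2+\|G\|_{Y(J)}$ uniformly in $J$.
\end{lemma}

\begin{lemma}[Finite-energy solutions]\label{H1}
For $u_0\in H^1$, \eqref{NLS} has a solution $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$
that conserves mass and energy. It satisfies the interaction Morawetz inequality
\begin{equation}\label{morawetz}
\int_\R\bigl\||\nabla|^{-\frac{d-3}4}u(t)\bigr\|_4^4\,dt
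\lesssim\|u_0\|_2^2\,\sup_{t\in\R}\|u(t)\|_{\dot H^{1/2}}^2 .
\end{equation}
\end{lemma}

For the first assertion see \cite[Chapters 4 and 6]{C}. Inequality
\eqref{morawetz} comes from \cite{CKSTT04} for $d=3$ and \cite{TVZ} for $d\ge4$;
it is stated in this form in \cite[Section~1]{VZ}. See also \cite{GV10} for the
Morawetz estimate at $H^1$ regularity. We call the solutions of Lemma~\ref{H1}
\emph{$H^1$ solutions}.

Our choice of $q$ is the smallest one for which the next proof works.

\begin{lemma}[Interpolation]\label{interpolation}
For $f\in H^1$,
\[
\|f\|_r^q\lesssim\bigl\||\nabla|^{-\frac{d-3}4}f\bigr\|_4^4\,
\|f\|_2^{q-\kappa-3}\,\|\nabla f\|_2^{\kappa-1}.
\]
\end{lemma}

\begin{proof}
Let $m:=\frac{2(d+1)}{d-1}$. Interpolation between the homogeneous Sobolev spaces
$\dot W^{-\frac{d-3}4,4}$ and $\dot H^1$ gives
$\|f\|_m^{d+1}\lesssim\||\nabla|^{-\frac{d-3}4}f\|_4^4\|\nabla f\|_2^{d-3}$.
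The numbers $\alpha:=q-\kappa-3=q(1-s_c)-3$ and $\beta:=\kappa-(d-2)$ are
nonnegative, and
\[
(d+1)+\alpha+\beta=q,\qquad
\frac{d+1}m+\frac\alpha2+\frac\beta{2^*}=\frac q2-\frac{\kappa+2}d=\frac qr .
\]
By H\"older's inequality,
$\|f\|_r^q\le\|f\|_m^{d+1}\|f\|_2^\alpha\|f\|_{2^*}^\beta$. It remains to use
$\|f\|_{2^*}\lesssim\|\nabla f\|_2$.
\end{proof}

\begin{definition}\label{def}
A \emph{solution} on an interval $I$ is a function $u\in C(I;L^2)$ that lies in
$X(J)\cap Z(J)$ for every compact $J\subset I$ and satisfies
\[
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-t')\Delta}F(u(t'))\,dt',
\qquad t_0,t\in I .
\]
\end{definition}

The integral makes sense by \eqref{holder}. By Lemmas~\ref{H1}
and~\ref{interpolation}, every $H^1$ solution belongs to $X(\R)$. By Sobolev
embedding it is then a solution in this sense. The usual local $H^s$ solutions
\cite{CW,C} lie in $L^a_tB^s_{b,2}$ for admissible $(a,b)$, so they too belong to
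this class. By uniqueness they agree with the solutions constructed below.

\begin{lemma}[$L^2$ stability]\label{stability}
Let $u,v$ be solutions on an interval $I\ni t_0$ with
$\|u\|_{X(I)},\|v\|_{X(I)}\le B$. Then
\[
\|u-v\|_{Z(I)}+\|F(u)-F(v)\|_{Y(I)}\lesssim_B\|u(t_0)-v(t_0)\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $I$ is compact, so that all the norms are finite. Let
$J\subset I$ be an interval with $\||u|+|v|\|_{X(J)}\le\eta$, and let $t_1\in J$.
By Lemma~\ref{strichartz}, \eqref{lip} and \eqref{holder},
\[
\|u-v\|_{Z(J)}+\|F(u)-F(v)\|_{Y(J)}
\lesssim\|u(t_1)-v(t_1)\|_2+\eta^p\|u-v\|_{Z(J)} .
\]
For a small $\eta=\eta(d,p)$ the last term can be absorbed. Divide $I$ into at
most $1+(2B/\eta)^q$ such intervals and iterate, starting from $t_0$.
\end{proof}

\subsection{The mollifier and the nonlinear commutator estimate}

Fix an even function $\phi\in C_c^\infty(\R^d)$, supported in the unit ball, with
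$\phi\ge0$ and $\int\phi=1$. Set
\[
\phi_M(y):=M^d\phi(My),\qquad
S_Mf:=\phi_M*f=\int_{\R^d}\phi_M(y)\,\tau_yf\,dy .
\]
The operator $S_M$ is a contraction on every $L^b$. For $|\xi|\le1$ we have
$\hat\phi(\xi)=\int\phi(y)\cos(y\cdot\xi)\,dy\ge\frac12$. Since $\hat\phi$ is also
rapidly decreasing,
\begin{equation}\label{fourier}
\int_{|\xi|\le M}|\xi|^2|\hat f|^2\,d\xi\lesssim\|\nabla S_Mf\|_2^2
\lesssim\int_{\R^d}\min\{|\xi|,M\}^2|\hat f|^2\,d\xi .
\end{equation}
If $(q,r_0)$ is admissible, then $\frac d{r_0}-\frac dr=s_c$. Young's inequality
therefore gives
\begin{equation}\label{young}
\|S_Mf\|_{X(J)}\lesssim M^{s_c}\|f\|_{Z(J)} .
\end{equation}

\begin{lemma}[Nonlinear commutator]\label{commutator}
Let $f\in X(J)$, and suppose that
\[
\|\delta_yf\|_{Z(J)}\le KM^{-s}\qquad\text{whenever }M\ge N\text{ and }|y|\le1/M .
\]
Then
\begin{align}
\|f-S_Nf\|_{X(J)}&\lesssim KN^{s_c-s},\label{tail}\\
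\|S_NF(f)-F(S_Nf)\|_{Y(J)}
&\lesssim\|f\|_{X(J)}^{p-\nu}K^{1+\nu}N^{-s-\nu(s-s_c)}.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
All norms are taken over $J$. Since $S_Mf-f=\int\phi_M(y)\delta_yf\,dy$, we have
$\|S_Mf-f\|_Z\le KM^{-s}$ for $M\ge N$. Let $|y|\le1/N$. As $S_M^2\to1$ strongly
on $X$,
\[
\delta_yf=S_N^2\delta_yf+\sum_{M\ge N}(S_{2M}+S_M)\,\delta_y(S_{2M}-S_M)f .
\]
Hence, by \eqref{young},
\[
\|\delta_yf\|_X\lesssim K\sum_{M\ge N}M^{s_c-s}\lesssim KN^{s_c-s}.
\]
Averaging against $\phi_N$ proves \eqref{tail}.

Now put $w:=S_Nf$ and $h_y:=\tau_yf-w=\delta_yf+(f-w)$. For $|y|\le1/N$ the
preceding bounds give
\[
\|h_y\|_X\lesssim KN^{s_c-s},\qquad \|h_y\|_Z\lesssim KN^{-s}.
\]
Because $\int\phi_N(y)h_y\,dy=0$,
\begin{equation}\label{cet}
S_NF(f)-F(w)=\int_{\R^d}\phi_N(y)\bigl[F(\tau_yf)-F(w)-F'(w)h_y\bigr]\,dy .
\end{equation}
By \eqref{taylor} and \eqref{holder}, the $Y$ norm of the bracket is
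$\lesssim\|f\|_X^{p-\nu}\|h_y\|_X^\nu\|h_y\|_Z$. This proves \eqref{comm}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Global well-posedness}

The almost conservation law takes the following form. It is proved in
Section~\ref{sec:increment}.

\begin{proposition}\label{increment}
Let $u$ be an $H^1$ solution, and let $J$ be an interval with $\|u\|_{X(J)}\le1$.
Suppose that for some $t_0\in J$,
\begin{equation}\label{modulus}
\|\delta_yu(t_0)\|_2\le KM^{-s}\qquad\text{whenever }M\ge N\text{ and }|y|\le1/M .
\end{equation}
Then
\begin{align}
\|u-S_Nu\|_{X(J)}&\lesssim KN^{s_c-s},\label{small}\\
\int_J\Bigl|\frac d{dt}E(S_Nu(t))\Bigr|\,dt
&\lesssim K^{2+\nu}N^{2-2s-\nu(s-s_c)}.\label{flux}
\end{align}
\end{proposition}

From it we deduce a spacetime bound that does not involve the energy of the data.

\begin{proposition}\label{apriori}
For every $R>0$ there is $B(R)<\infty$ such that each $H^1$ solution with
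$\|u_0\|_{H^s}\le R$ satisfies $\|u\|_{X(\R)}\le B(R)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The choice of $N$.}
By \eqref{fourier}, $\|\nabla S_Mu_0\|_2\lesssim RM^{1-s}$. The inequalities of
H\"older and Sobolev give
\[
\|f\|_{p+2}^{p+2}\le\|f\|_{dp/2}^p\|f\|_{2^*}^2
\lesssim\|f\|_{\dot H^{s_c}}^p\|\nabla f\|_2^2 .
\]
So there is $A=A(R)\ge1$ with
\begin{equation}\label{initial}
E(S_Mu_0)\le AM^{2-2s}\qquad\text{for all }M .
\end{equation}
Call $M$ \emph{bad} if $\sup_{t\in\R}E(S_Mu(t))>2AM^{2-2s}$. Since
$E(S_Mu(t))\le E(u(t))=E(u_0)$, only finitely many $M$ are bad. Let $N_0=N_0(R)$
be a large number to be fixed below, and let $N$ be the largest among $N_0$ and
the bad numbers. We will show that $N=N_0$. No implicit constant below depends on
$N_0$, $N$ or $E(u_0)$.

\smallskip\noindent\textbf{Step 2: Bounds at a fixed time.}
Let $t\in\R$ and $M\ge N$. Then $2M$ is not bad, so \eqref{fourier} gives
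\begin{equation}\label{ball}
\int_{|\xi|\le2M}|\xi|^2|\hat u(t)|^2\,d\xi\lesssim_RM^{2-2s}.
\end{equation}
Using this also on each annulus $M'<|\xi|\le2M'$ with $M'\ge M$, we obtain
\[
\int_{\R^d}\min\{|\xi|,M\}^2|\hat u(t)|^2\,d\xi
\lesssim_RM^{2-2s}+M^2\sum_{M'\ge M}(M')^{-2s}\lesssim M^{2-2s}.
\]
For $|y|\le1/M$ we have $|e^{-iy\cdot\xi}-1|\le2M^{-1}\min\{|\xi|,M\}$. Thus
\eqref{modulus} holds at every time, with $K=K(R)$. By \eqref{fourier} we also
have $\|\nabla S_Nu(t)\|_2\lesssim_RN^{1-s}$. Finally, we apply Cauchy--Schwarz
on $|\xi|\le N$ and use \eqref{ball}, mass conservation and $s>\frac12$ to get
\[
\|u(t)\|_{\dot H^{1/2}}^2\lesssim_R\|u_0\|_2N^{1-s}+\sum_{M\ge N}M^{1-2s}
\lesssim_RN^{1-s}.
\]

\smallskip\noindent\textbf{Step 3: Counting intervals.}
Apply Lemma~\ref{interpolation} to $S_Nu(t)$ and integrate in time. Since $S_N$
commutes with $|\nabla|^{-\frac{d-3}4}$ and is a contraction on $L^4$ and $L^2$,
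\eqref{morawetz} and Step~2 yield
\[
\|S_Nu\|_{X(\R)}^q\lesssim_RN^{1-s}N^{(\kappa-1)(1-s)}=N^{\kappa(1-s)}.
\]
Recall that $u\in X(\R)$. Divide $\R$ into $L$ intervals $J$ with
$\|u\|_{X(J)}\le1$, in such a way that equality holds for all but at most one of
them. If $N_0$ is large in terms of $R$, then \eqref{small} gives
$\|u-S_Nu\|_{X(J)}\le\frac12$ for each $J$. So $\|S_Nu\|_{X(J)}\ge\frac12$ on at
least $L-1$ of the intervals, and
\begin{equation}\label{count}
\|u\|_{X(\R)}^q\le L\le1+2^q\|S_Nu\|_{X(\R)}^q\lesssim_RN^{\kappa(1-s)}.
\end{equation}

\smallskip\noindent\textbf{Step 4: $N$ is not bad.}
Sum \eqref{flux} over the $L$ intervals. By \eqref{initial}, \eqref{count} and
\eqref{eps},
\[
\sup_{t\in\R}E(S_Nu(t))\le\bigl(A+C(R)N^{-\eps}\bigr)N^{2-2s}.
\]
Fix $N_0$ so large that, in addition, $C(R)N_0^{-\eps}\le A$. Then $N$ is not
bad. Hence $N=N_0(R)$, and \eqref{count} is the required bound.
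\end{proof}

Now let $u_0\in H^s$, and put $R:=\|u_0\|_{H^s}+1$ and $B:=B(R)$.

\smallskip\noindent\emph{Existence and uniqueness.}
Let $u_n$ be the $H^1$ solution with data $S_{2^n}u_0$. These data have $H^s$
norm at most $R$ and converge to $u_0$ in $L^2$. By Proposition~\ref{apriori} and
Lemma~\ref{stability}, $(u_n)$ is a Cauchy sequence in $Z(\R)$. Its limit $u$
belongs to $C(\R;L^2)$, and $\|u\|_{X(\R)}\le B$ by Fatou's lemma. By \eqref{lip}
and \eqref{holder}, $F(u_n)\to F(u)$ in $Y(\R)$. Therefore $u$ is a global
solution with data $u_0$. Lemma~\ref{stability} shows that it is the only
solution with these data on any interval containing $0$.

\smallskip\noindent\emph{The $H^s$ bound.}
Lemma~\ref{stability}, applied to the solutions $\tau_yu$ and $u$, gives
\begin{equation}\label{translate}
\sup_{t\in\R}\|\delta_yu(t)\|_2\lesssim_R\|\delta_yu_0\|_2
\qquad\text{for all }y\in\R^d .
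\end{equation}
By Plancherel's theorem,
\begin{equation}\label{gagliardo}
\|f\|_{H^s}^2\sim\|f\|_2^2+\int_{\R^d}\|\delta_yf\|_2^2\,\frac{dy}{|y|^{d+2s}} .
\end{equation}
Together with Lemma~\ref{stability} for $v=0$, these show that
$\sup_t\|u(t)\|_{H^s}\lesssim_R\|u_0\|_{H^s}$.

\smallskip\noindent\emph{Continuity.}
Dominated convergence in \eqref{gagliardo} gives the following principle:
\begin{equation}\label{upgrade}
\begin{gathered}
\text{if $f_n\to f$ in $L^2$ and $\|\delta_yf_n\|_2\le C\|\delta_yu_0\|_2$
for all $n$ and $y$,}\\
\text{then $f\in H^s$ and $f_n\to f$ in $H^s$.}
\end{gathered}
\end{equation}
By \eqref{translate} and \eqref{upgrade}, $u\in C(\R;H^s)$. Next, let $v$ be the
solution with data $v_0$, where $\|v_0-u_0\|_{H^s}\le1$. Lemma~\ref{stability}
gives $\sup_t\|(u-v)(t)\|_2\lesssim_R\|u_0-v_0\|_2$. Combining this with
\eqref{translate} for $u$ and for $v$, we find
\[
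\sup_{t\in\R}\|\delta_y(u-v)(t)\|_2
\lesssim_R\min\bigl\{\|u_0-v_0\|_2,\ \|\delta_yu_0\|_2\bigr\}
+\|\delta_y(u_0-v_0)\|_2 .
\]
By \eqref{gagliardo} and dominated convergence, $v\to u$ in $L^\infty(\R;H^s)$ as
$v_0\to u_0$ in $H^s$.

\subsection{Scattering}

Lemma~\ref{stability} with $v=0$ shows that $F(u)\in Y(\R)$. For $t_1<t_2$,
Lemma~\ref{strichartz} gives
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_2
\lesssim\|F(u)\|_{Y([t_1,t_2])} .
\]
Hence $e^{-it\Delta}u(t)$ has limits $u_\pm$ in $L^2$ as $t\to\pm\infty$. The
group $e^{it\Delta}$ is unitary and commutes with $\delta_y$, so \eqref{translate}
also holds for $e^{-it\Delta}u(t)$. By \eqref{upgrade}, $u_\pm\in H^s$ and
\[
\|u(t)-e^{it\Delta}u_\pm\|_{H^s}=\|e^{-it\Delta}u(t)-u_\pm\|_{H^s}\longrightarrow0
\qquad\text{as }t\to\pm\infty .
\]
Being limits, the states $u_\pm$ are unique. Theorem~\ref{main} is now reduced to
Proposition~\ref{increment}.

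\subsection{Proof of Proposition~\ref{increment}}\label{sec:increment}

Apply Lemma~\ref{stability} on $J$ to $\tau_yu$ and $u$, with $B=1$. By
\eqref{modulus},
\begin{equation}\label{differences}
\|\delta_yu\|_{Z(J)}+\|\delta_yF(u)\|_{Y(J)}\lesssim KM^{-s}
\qquad\text{for }M\ge N,\ |y|\le1/M .
\end{equation}
Write $w:=S_Nu$ and $\mathcal C:=S_NF(u)-F(w)$. Lemma~\ref{commutator} gives
\eqref{small}, and also
\begin{equation}\label{Cbound}
\|\mathcal C\|_{Y(J)}\lesssim K^{1+\nu}N^{-s-\nu(s-s_c)}.
\end{equation}

Since $u\in C^1(\R;H^{-1})$, we have $w\in C^1(\R;H^k)$ for every $k$, and
\[
iw_t=-\Delta S_Nu+S_NF(u)=-\Delta w+F(w)+\mathcal C .
\]
The functional $E$ is $C^1$ on $H^1$, so
\begin{equation}\label{identity}
\frac d{dt}E(w)=\Re\int_{\R^d}\overline{w_t}\,\bigl(-\Delta w+F(w)\bigr)\,dx
=-\Re\int_{\R^d}\overline{w_t}\,\mathcal C\,dx .
\end{equation}

It remains to estimate $w_t$ in $L^2_tL^{2^*}_x$. For $g\in H^2$ we have
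$\|g\|_{2^*}^2\lesssim\|\nabla g\|_2^2\le\|g\|_{2^*}\|\Delta g\|_{2_*}$, and hence
$\|g\|_{2^*}\lesssim\|\Delta g\|_{2_*}$. Taking $g=S_NF(u(t))$ gives
\[
\|w_t\|_{2^*}\lesssim\|\Delta S_Nu\|_{2^*}+\|\Delta S_NF(u)\|_{2_*}.
\]
The kernel $\Delta\phi_N$ has mean zero, so
$\Delta S_Nf=\int\Delta\phi_N(y)\,\delta_yf\,dy$. It is supported in $|y|\le1/N$
and has $L^1$ norm $O(N^2)$. Therefore \eqref{differences} with $M=N$ yields
\begin{equation}\label{wt}
\|w_t\|_{L^2_tL^{2^*}_x(J\times\R^d)}\lesssim KN^{2-s}.
\end{equation}
H\"older's inequality in \eqref{identity}, with \eqref{Cbound} and \eqref{wt},
gives \eqref{flux}. This completes the proof of Proposition~\ref{increment} and
of Theorem~\ref{main}.\qed

\end{document}
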